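\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}
\newcommand{\hf}{\tfrac12}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ci}[1]{\frac1{2\pi i}\int_{(#1)}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator*{\Res}{Res}

\title[Third and fourth moments of Hecke series]
{A short proof of Ivi\'c's formulas for the third and fourth moments of Hecke series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give one short argument for both of Ivi\'c's formulas
\begin{align*}
\sum_{\kappa_j\le K}\alpha_jH_j^3(\hf)&=K^2P_3(\log K)+O(K^{5/4}\log^{37/4}K),\\
\sum_{\kappa_j\le K}\alpha_jH_j^4(\hf)&=K^2P_6(\log K)+O(K^{3/2}\log^{25/2}K).
\end{align*}
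It needs no approximate functional equation for Hecke series, no saddle point
method, no large sieve and no previous bound for these moments beyond
convexity. Each main term is obtained as a single residue.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Our aim is to simplify the proofs of the asymptotic formulas of A.~Ivi\'c
\cite{I2} for the third and fourth moments of Hecke series at the central point.

The notation is that of Y.~Motohashi's book \cite{M2}. Let $\{\psi_j\}$ be an
orthonormal basis of Hecke--Maass cusp forms for $\mathrm{PSL}(2,\mathbb Z)$.
The form $\psi_j$ has Laplace eigenvalue $\kappa_j^2+\frac14$ with
$\kappa_j>0$, Hecke eigenvalues $t_j(n)$, parity $\epsilon_j=\pm1$ and first
Fourier coefficient $\rho_j(1)$. Put
\[
\alpha_j=\frac{|\rho_j(1)|^2}{\cosh\pi\kappa_j},\qquad
H_j(s)=\sum_{n\ge1}t_j(n)n^{-s}\quad(\Re s>1).
\]
The function $H_j$ is entire. Its functional equation shows that $H_j(\hf)=0$
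when $\epsilon_j=-1$, and $H_j(\hf)\ge0$ for all $j$ by Katok--Sarnak \cite{KS}.

The second moment was evaluated by Motohashi \cite{M1}. For the next two
moments, Ivi\'c \cite{I1} and M.~Jutila \cite{J} proved respectively
\begin{equation}\label{short}
\sum_{K\le\kappa_j\le K+1}\alpha_jH_j^3(\hf)\ll K^{1+\e},\qquad
\sum_{K\le\kappa_j\le K+K^{1/3}}\alpha_jH_j^4(\hf)\ll K^{4/3+\e},
\end{equation}
where $\e>0$ is arbitrarily small. Ivi\'c \cite{I2} then obtained the two
theorems to be proved here.

\begin{theorem}
There is an explicitly computable polynomial $P_3$ of degree three, with leading
coefficient $4/(3\pi^2)$, such that for $K\ge2$
\[
\sum_{\kappa_j\le K}\alpha_jH_j^3(\hf)=K^2P_3(\log K)+O(K^{5/4}\log^{37/4}K).
\]
\end{theorem}

\begin{theorem}
There is an explicitly computable polynomial $P_6$ of degree six, with leading
coefficient $16/(15\pi^4)$, such that for $K\ge2$
\[
\sum_{\kappa_j\le K}\alpha_jH_j^4(\hf)=K^2P_6(\log K)+O(K^{3/2}\log^{25/2}K).
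\]
\end{theorem}

Throughout, $k$ is $3$ or $4$. The two main terms will turn out to be
\begin{equation}\label{main}
\mathcal M_k(K)=\Res_{w=1}\,F_k(w)\,\frac4w\Bigl(\frac K{2\pi}\Bigr)^{2w},\qquad
F_3(w)=\z^4(w),\quad F_4(w)=\frac{\z^8(w)}{\z(2w-1)\z(2w)}.
\end{equation}
As $w\to1$ we have $F_3(w)\sim(w-1)^{-4}$ and $F_4(w)\sim12\pi^{-2}(w-1)^{-7}$.
Thus $K^{-2}\mathcal M_k(K)$ is a polynomial in $\log K$ of degree three or six,
with leading coefficient $2^3/(3!\,\pi^2)=4/(3\pi^2)$ or
$12\cdot2^6/(6!\,\pi^4)=16/(15\pi^4)$. The other coefficients can be read off
from \eqref{main} in the same way.

As in \cite{I2}, we work with the non-decreasing function
\[
S_k(K)=\sum_{\kappa_j\le K}\alpha_jH_j^k(\hf)
+\frac2\pi\int_0^K\frac{|\z(\hf+ir)|^{2k}}{|\z(1+2ir)|^2}\dd r .
\]
We shall show that
\begin{equation}\label{goal}
S_3(K)=\mathcal M_3(K)+O(K^{6/5+\e}),\qquad
S_4(K)=\mathcal M_4(K)+O(K^{4/3+\e}).
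\end{equation}
The error terms of the theorems come from discarding the integral in $S_k(K)$.
The exponent $4/3$ is the one found in \cite{I2}. The exponent $6/5$ is weaker
than the $8/7$ of \cite{I2} and the $1$ of Z.~Qi \cite{Q}, but any exponent below
$5/4$ gives Theorem 1 in full.

\section{Earlier work on sums of $H_j^3(\hf)$ and $H_j^4(\hf)$}

The proof of Theorem 1 in \cite{I2} combines an approximate functional equation
with Motohashi's formula for the twisted second moment. It goes on to use
\eqref{short}, exponent pairs, Voronoi summation and the saddle point method.
Qi \cite{Q} uses approximate functional equations, Poisson and Voronoi
summation, stationary phase and a large sieve. Theorem 2 is proved twice in
\cite{I2}. One proof quotes the functional equation for the fourth moment,
proposed by N.V.~Kuznetsov \cite{K} and established by Motohashi \cite{M3}, and
expands the transform in it asymptotically. The other elaborates Jutila's
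method \cite{J}.

The formal steps below are known ones. For $k=4$ the sequence ``trace formula,
Estermann's functional equation, trace formula, analytic continuation'' is that
of \cite{K} and \cite{M3}. Motohashi remarks in \cite{M3} that inserting the
factor $\epsilon_j$ costs nothing at the central point and makes the sum easier to
treat, and we follow this suggestion. Blomer--Li--Miller \cite{BLM} use the same
factor for $\mathrm{GL}(4)\times\mathrm{GL}(2)$. For $k=3$ we reach a version of
the inverse of Motohashi's formula for the fourth moment of $\z$. The sums
involved go back to Conrey--Iwaniec \cite{CI}, and identities of this type are
proved by Petrow \cite{P}, Humphries--Khan \cite{HK} and Kwan \cite{Kw}.
Separating variables in an exponential by a Mellin integral is a familiar device
in that subject. The integral $h^*$ of Section 4 and its zeros are taken from
\cite{M1} and \cite[Section 2]{I2}.

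The simplification lies in three places. First, a summation by parts gives the
bound \eqref{fbound} for the transform of the weight, and after this every
integral can be estimated by taking absolute values. Secondly, only one complex
variable has to be continued, and the main terms combine into one residue.
Thirdly, positivity replaces both \eqref{short} and the large sieve bound for
the fourth moment. None of the moment identities just mentioned is assumed.

\section{Classical formulas}

We list here what is assumed, apart from the facts on $H_j(\hf)$ stated before
\eqref{short}, Stirling's formula and the elementary theory of $\z(s)$. We write
$e(x)=e^{2\pi ix}$, and $\int_{(b)}$ for an integral along the vertical line of
real part $b$. The $\nu$-fold divisor function is $d_\nu$, and $d=d_2$. A
starred sum runs over reduced residues $a$ modulo $c$, and
$S(m,n;c)=\sum_a^*e((ma+n\bar a)/c)$.

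\smallskip
\emph{Hecke series} (see \cite[Chapters 2 and 3]{M2}). Let $t_{j,l}(n)$,
$H_{j,l}(s)$ and $\alpha_{j,l}=16\Gamma(2l)(4\pi)^{-2l-1}|\rho_{j,l}(1)|^2$ be
the corresponding data for an orthonormal Hecke basis of holomorphic cusp forms
of weight $2l\ge12$. Uniformly $t_j(n),t_{j,l}(n)\ll n^{1/4+\e}$, and
\begin{equation}\label{crude}
\sum_{\kappa_j\le K}\alpha_j\ll K^2,\qquad \sum_j\alpha_{j,l}\ll l,\qquad
H_j(s)\ll\kappa_j,\qquad H_{j,l}(s)\ll l .
\end{equation}
The last two are convexity bounds, valid for bounded $s$ with $\Re s\ge\frac13$.
In particular $S_k(K)\ll K^6$. The Hecke relations give
\begin{equation}\label{hecke}
H_j^2(s)=\z(2s)\sum_{n\ge1}d(n)t_j(n)n^{-s}.
\end{equation}
The same holds for $H_{j,l}(s)$ and for $\z(s+ir)\z(s-ir)=\sum_n\tau_r(n)n^{-s}$.

\smallskip
\emph{The Kuznetsov trace formulas} (\cite[Theorems 2.3--2.5]{M2}). For
$m,n\ge1$ put
\[
\mathcal K^\pm(m,n;h)=\sum_j\alpha_j\epsilon_j^{(1\mp1)/2}t_j(m)t_j(n)h(\kappa_j)
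+\frac1\pi\int_{-\infty}^\infty\frac{\tau_r(m)\tau_r(n)}{|\z(1+2ir)|^2}h(r)\dd r .
\]
We state the formulas with the Bessel functions replaced by their Mellin
integrals. If $h$ is even, entire and of rapid decay in horizontal strips, then
\begin{gather}
\mathcal K^-(m,n;h)=\sum_{c\ge1}\frac{S(m,-n;c)}c\,
\ci{1}f(u)\Bigl(\frac{mn}{c^2}\Bigr)^{-u}\dd u,\label{K1}\\
f(u)=\frac2{\pi^2}(2\pi)^{-2u}\int_{-\infty}^\infty
r\sinh(\pi r)\Gamma(u+ir)\Gamma(u-ir)h(r)\dd r\qquad(\Re u>0).\label{fdef}
\end{gather}
If $g$ is regular and of rapid decay in $|\Re v|\le2$, then
\begin{multline}\label{K2}
\sum_{c\ge1}\frac{S(m,\pm n;c)}c\,\ci{1}g(v)\Bigl(\frac{mn}{c^2}\Bigr)^{v}\dd v\\
=\mathcal K^\pm(m,n;W^\pm)
+\frac{1\pm1}2\sum_{l,j}\alpha_{j,l}t_{j,l}(m)t_{j,l}(n)W_l .
\end{multline}
Here $W^\pm(r)=\ci{1}g(v)B^\pm(v,r)\dd v$ and $W_l=\ci{1}g(v)B_l(v)\dd v$, with
\begin{align*}
B^+(v,r)&=\hf(2\pi)^{-2v}\cos(\pi v)\,\Gamma(v+ir)\Gamma(v-ir),\\
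B^-(v,r)&=\hf(2\pi)^{-2v}\cosh(\pi r)\,\Gamma(v+ir)\Gamma(v-ir),\\
B_l(v)&=\hf(2\pi)^{-2v}(-1)^l\pi\,\Gamma(l-\hf+v)/\Gamma(l+\hf-v).
\end{align*}

\smallskip
\emph{The functional equations of Hurwitz and Estermann} (\cite[\S2.17]{T},
\cite[Lemma 3.7]{M2}). For $(a,c)=1$ and $\nu=1,2$ let
$D_\nu(w,a/c)=\sum_nd_\nu(n)e(an/c)n^{-w}$. These series continue
meromorphically, with polynomial growth in vertical strips. The function $D_1$
is entire if $c>1$, and $D_2(w,a/c)-Q_c(w)$ is always entire, where
$Q_c(w)=c^{1-2w}\z^2(w)$. For $\Re w<0$,
\begin{align}
D_1\Bigl(w,\frac ac\Bigr)&=(2\pi)^{w-1}\Gamma(1-w)c^{1-w}
\sum_\pm e^{\pm\pi i(1-w)/2}\sum_{m\ge1,\ m\equiv\pm a\,(c)}m^{w-1},\label{FE1}\\
D_2\Bigl(w,\frac ac\Bigr)&=\frac{2\Gamma^2(1-w)}{(2\pi)^{2-2w}}\,c^{1-2w}
\Bigl\{D_2\Bigl(1-w,\frac{\bar a}c\Bigr)
-\cos(\pi w)D_2\Bigl(1-w,-\frac{\bar a}c\Bigr)\Bigr\}.\label{FE2}
\end{align}
Splitting into residue classes modulo $c$ expresses $D_\nu$ through Hurwitz
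zeta-functions, and shows that $D_\nu(w,a/c)\ll c$ for $\frac18\le|w-1|\le\hf$.

\smallskip
\emph{The zeta-function.} We have $\z(w)=\chi(w)\z(1-w)$ with
$\chi(w)=2(2\pi)^{w-1}\Gamma(1-w)\sin(\pi w/2)$, and
$1/\z(1+it)\ll\log(|t|+2)$. Finally, by \cite[Chapter 7]{T} and Heath-Brown
\cite{HB},
\begin{equation}\label{zeta}
\int_0^K|\z(\hf+it)|^4\dd t\ll K\log^4K,\qquad
\int_0^K|\z(\hf+it)|^{12}\dd t\ll K^2\log^{17}K .
\end{equation}

\section{The weight function and its transform}

Fix $0<\theta<1$. Let $T$ be large, $Z=T^\theta$, $G=T/Z$ and
$T\le T_1<T_2\le3T$. Implied constants may depend on $\theta$, on $\e$ and on
the arbitrarily large constants $A$ and $n$. Bounds written with $\ll_T$ serve
only to justify convergence. We take $h=qh_0$, where
\[
h_0(r)=\frac1{\sqrt\pi\,G}\int_{T_1\le|y|\le T_2}e^{-(r-y)^2/G^2}\dd y,\qquad
q(r)=1-\exp\Bigl(-\prod_{l=0}^{20}\bigl(r^2+(l+\hf)^2\bigr)\Bigr).
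\]
The factor $q$ is there only to supply zeros. Call a quantity \emph{negligible}
if it is $O((T+|r|)^{-A})$ for every $A$. For $r\ge0$ we have $0\le h(r)\le1$,
and $h(r)$ differs negligibly from the characteristic function of $[T_1,T_2]$
when $r$ is at distance at least $G\log T$ from $T_1$ and $T_2$.

In a fixed horizontal strip, $h$ is bounded, and $h-h_0$ is negligible together
with its derivatives. Also $h_0'$ is a signed sum of four Gaussians of width $G$
and mass one. So for $p(r)=rh(r)$ and bounded $y$,
\begin{equation}\label{pn}
\int_{-\infty}^\infty|p^{(n)}(x+iy)|\dd x\ll TG^{1-n}\qquad(n\ge1),
\end{equation}
and the integrand is negligible unless $T/2\le|x|\le4T$.

Let $f$ be given by \eqref{fdef}. We claim that \emph{$f(u)$ is regular for
$\Re u\ge-21$, and}
\begin{equation}\label{fbound}
f(\sigma+it)\ll\frac{T^{1+2\sigma}}{1+|t|}\Bigl(1+\frac{|t|}Z\Bigr)^{-A}
\qquad(|\sigma|\le20).
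\end{equation}

To prove this put
\[
R_u(r)=\frac{\Gamma(u+ir)}{\Gamma(1-u+ir)}
=\frac1\pi\Gamma(u+ir)\Gamma(u-ir)\sin\pi(u-ir).
\]
Since $p$ is odd, expanding the sine and then lowering the line of integration
gives
\[
f(u)=\frac{2i}\pi\,\frac{(2\pi)^{-2u}}{\cos\pi u}\,h^*(u),\qquad
h^*(u)=\int_{\Im r=-22}p(r)R_u(r)\dd r .
\]
The function $h^*$ is regular for $\Re u>-22$. For integers $l\ge0$ we have
$R_{1/2\pm l}(r)=\prod_{0\le j<l}(-r^2-(j+\hf)^2)^{\pm1}$. Hence, at each zero
$u>-21$ of $\cos\pi u$, the function $pR_u$ is entire and odd, so that
$h^*(u)=0$. This proves the regularity.

Let $\delta p(r)=p(r+\frac i2)-p(r-\frac i2)$. From $\Gamma(z+1)=z\Gamma(z)$ we get
\[
R_{u+1/2}(r-\tfrac i2)-R_{u+1/2}(r+\tfrac i2)=(u+ir)R_u(r)-(ir-u)R_u(r)=2uR_u(r),
\]
which is a Mellin form of the recurrence for Bessel functions. Summing by parts
$n$ times, that is, shifting the contour by $\pm\frac i2$ at each step, we obtain
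\begin{equation}\label{parts}
2u(2u+1)\cdots(2u+n-1)\,h^*(u)=\int_{\Im r=-22}\delta^np(r)\,R_{u+n/2}(r)\dd r
\qquad(\Re u\ge-21).
\end{equation}
As $i^{-n}\delta^np$ is an average of vertical translates of $p^{(n)}$, it too
satisfies \eqref{pn} and is negligible outside the same range.

Let $u=\sigma+it$, $|\sigma|\le21$, be at distance at least $\frac18$ from
$\hf\mathbb Z$, and let $r=x-22i$. By Stirling's formula, with
$\beta=\sigma+(n-1)/2$,
\[
\frac{R_{u+n/2}(r)}{\cos\pi u}\ll
(1+|x+t|)^{\beta+22}(1+|x-t|)^{\beta-22}e^{-\pi\max(0,|t|-|x|)} .
\]
This is always $O((1+|x|)^{n+43})$, and it is $O(T^{2\beta})$ when $|t|\le T/4$
and $T/2\le|x|\le4T$. For $|t|\le T/4$, therefore, \eqref{parts} gives
$f(u)\ll T^{1+2\sigma}Z^{n-1}(1+|t|)^{-n}$ for every $n\ge1$, which is
\eqref{fbound}. For $|t|>T/4$ it gives
$f(u)\ll T^{45}(Z/|t|)^n\ll|t|^{45-n(1-\theta)}$, which implies \eqref{fbound}
when $n$ is large. The maximum principle for $T^{-2u}f(u)$ covers the omitted
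discs, and the claim is proved.

For $|u-\hf|\le\frac14$ and $r\ge1$, Stirling's formula also gives
$r\sinh(\pi r)\Gamma(u+ir)\Gamma(u-ir)=\pi r^{2u}(1+O(1/r))$. Thus
\[
f(u)=\frac4\pi\int_{T_1}^{T_2}\Bigl(\frac r{2\pi}\Bigr)^{2u}\dd r+O(GT^{2\Re u}).
\]
Putting $u=w-\hf$ and integrating over $|w-1|=1/\log T$, we find
\begin{equation}\label{res}
\Res_{w=1}f(w-\hf)F_k(w)=\mathcal M_k(T_2)-\mathcal M_k(T_1)+O(GT\log^6T).
\end{equation}

\section{A formula for third and fourth powers of Hecke series}

For an even function $W$ and $\Re s\ne1$ let
\[
I_k(s;W)=\frac1\pi\int_{-\infty}^\infty J_k(ir,s)W(r)\dd r,\qquad
J_k(\xi,s)=\frac{\z^k(s+\xi)\z^k(s-\xi)}{\z(1+2\xi)\z(1-2\xi)} .
\]
Our object is
\[
M_k(s)=\sum_j\alpha_j\epsilon_jH_j^k(s)h(\kappa_j)+I_k(s;h)\qquad(\Re s>1).
\]
All continuations in $s$ will take place in the rectangle $\hf<\Re s<4$,
$0<\Im s<1$, and $M_k(\hf)$ denotes the limit of the continued function as
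$s\to\hf$.

When $s$ crosses the line $\Re s=1$, the poles $\xi=\pm(1-s)$ of $J_k$ cross the
imaginary axis. Indenting the contour and using evenness, we see that for regular
$W$ the continuation of $I_k(s;W)$ from $\Re s>1$ to $\Re s<1$ is
\begin{equation}\label{cont}
I_k(s;W)+4\Res_{\xi=1-s}J_k(\xi,s)W(i\xi).
\end{equation}
For $W=h$ and $s$ near $\hf$, the residue is an integral over
$|\xi-\hf|=\frac14$. It is therefore regular at $s=\hf$ and bounded. Since
$\epsilon_jH_j(\hf)=H_j(\hf)$, it follows that
\begin{equation}\label{MS}
M_k(\hf)=\int_0^\infty h\dd S_k+O(1).
\end{equation}

Now suppose that $3<\Re s<4$. Expand $H_j^{k-2}\cdot H_j^2$ and the integrand of
$I_k$ by \eqref{hecke}, and apply \eqref{K1} with the line moved to $\Re u=-1$.
The trivial bound $|S(m,-n;c)|\le c$ gives absolute convergence. With $w=s+u$ we
obtain
\begin{gather*}
M_k(s)=\z^{k-2}(2s)\sum_{c\ge1}\ci{\Re s-1}f(w-s)\,c^{2w-2s-1}A_c(w)\dd w,\\
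A_c(w)=\sideset{}{^*}\sum_aD_{k-2}\Bigl(w,\frac ac\Bigr)D_2\Bigl(w,-\frac{\bar a}c\Bigr).
\end{gather*}
In each term we move the line to $\Re w=-1$, passing the pole at $w=1$.

\smallskip
\emph{The residues.} The product $D_{k-2}-Q_c$ times $D_2-Q_c$ is entire when
$k=4$, and $D_1(D_2-Q_c)$ is entire when $k=3$ (it vanishes if $c=1$). So $A_c$
has the same principal part at $w=1$ as
\[
Q_c(w)\sideset{}{^*}\sum_aD_1\Bigl(w,\frac ac\Bigr)\quad(k=3),\qquad
2Q_c(w)\sideset{}{^*}\sum_aD_2\Bigl(w,\frac ac\Bigr)-\varphi(c)Q_c^2(w)\quad(k=4).
\]
By Ramanujan's identities, for $\Re w>1$,
\[
\z(2s)\sum_{c\ge1}c^{-2s}\sideset{}{^*}\sum_aD_\nu\Bigl(w,\frac ac\Bigr)
=\sum_{n\ge1}\frac{d_\nu(n)}{n^w}\sum_{b\mid n}b^{1-2s}
=\frac{\z^\nu(w)\z^\nu(w+2s-1)}{\z^{\nu-1}(2w+2s-1)}\qquad(\nu=1,2).
\]
The series over $c$ converges uniformly for $\frac18\le|w-1|\le\hf$, so its
evaluation persists there. Also
$\sum_c\varphi(c)c^{1-2w-2s}=\z(2w+2s-2)/\z(2w+2s-1)$. Write
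$z_n=\z(2s+n(w-1))$. The residues then add up to the residue at $w=1$ of $f(w-s)$
times
\[
\z^3(w)z_1\quad(k=3),\qquad
\frac{\z^4(w)}{\z(2w+2s-1)}\,(2z_0z_1^2-z_0^2z_2)\quad(k=4).
\]
Now
\[
2z_0z_1^2-z_0^2z_2=\frac{z_1^4}{z_2}-\frac{(z_1^2-z_0z_2)^2}{z_2},
\]
and $z_1^2-z_0z_2$ vanishes to second order at $w=1$. The last fraction thus
cancels the pole of $\z^4(w)$ and may be dropped. Hence
\begin{equation}\label{split}
M_k(s)=\Res_{w=1}f(w-s)F_k(w,s)+N_k(s),
\end{equation}
where $N_k(s)$ is the contribution of the line $\Re w=-1$, and
\[
F_3(w,s)=\z^3(w)\z(w+2s-1),\qquad
F_4(w,s)=\frac{\z^4(w)\z^4(w+2s-1)}{\z(2w+2s-2)\z(2w+2s-1)} .
\]
Observe that $F_k(w,\hf)=F_k(w)$.

\smallskip
\emph{The new line.} Multiplying out \eqref{FE1} and \eqref{FE2} and summing over
$a$, we get for $\Re w=-1$
\begin{align}
A_c(w)&=c^{2-4w}\sum_\pm\gamma_4^\pm(w)\sum_{m,n\ge1}d(m)d(n)(mn)^{w-1}S(m,\pm n;c)
&&(k=4),\label{A4}\\
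A_c(w)&=c^{2-3w}\sum_\pm\gamma_3^\pm(w)\sum_{\substack{m,n\ge1\\(m,c)=1}}
d(n)(mn)^{w-1}e\Bigl(\pm\frac{mn}c\Bigr)&&(k=3).\label{A3}
\end{align}
Here, with $X=(2\pi)^{w-1}\Gamma(1-w)$,
\begin{gather*}
\gamma_4^+=-8X^4\cos\pi w,\qquad\gamma_4^-=4X^4(1+\cos^2\pi w),\\
\gamma_3^\pm=2X^3\bigl(e^{\mp\pi i(1-w)/2}-e^{\pm\pi i(1-w)/2}\cos\pi w\bigr).
\end{gather*}
Since $\Re s>3$, the sums and the integral in $N_k(s)$ converge absolutely. The
functions $\gamma_k^\pm$ are regular for $\Re w<1$, and
$\gamma_k^++\gamma_k^-=\chi^k$. By Stirling's formula and \eqref{fbound}, the
functions $g^\pm(u)=f(u)\gamma_k^\pm(u+\hf)$ satisfy
\begin{equation}\label{gbound}
g^\pm(\sigma+it)\ll T^{1+2\sigma}(1+|t|)^{-1-k\sigma}\Bigl(1+\frac{|t|}Z\Bigr)^{-A}
\qquad(-20\le\sigma\le\tfrac14).
\end{equation}
Moreover $\gamma_4^+$ decays exponentially on vertical lines.

The decisive line will be $\sigma=-\hf-\e$. There
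$g^\pm\ll Z^{k/2-1+4\e}(1+|t|/Z)^{-2}$, and consequently for real $y$
\begin{equation}\label{conv}
\int_{-\infty}^\infty\frac{|g^\pm(-\hf-\e+it)|}{(1+|t-y|)^{1+\e}}\dd t
\ll Z^{k/2-1+4\e}\Bigl(1+\frac{|y|}Z\Bigr)^{-1-\e}.
\end{equation}
This is clear for $|y|\le Z$, and for $|y|>Z$ one splits the integral at
$|t|=|y|/2$.

\section{The weighted sum of $H_j^4(\hf)$}

Insert \eqref{A4} in $N_4(s)$ and put $v=w+s-1$. For $3<\Re s<4$ this gives
\[
N_4(s)=\z^2(2s)\sum_\pm\sum_{m,n\ge1}\frac{d(m)d(n)}{(mn)^s}
\sum_{c\ge1}\frac{S(m,\pm n;c)}c\,\ci{1}g^\pm(v,s)\Bigl(\frac{mn}{c^2}\Bigr)^v\dd v,
\]
where $g^\pm(v,s)=f(v+1-2s)\gamma_4^\pm(v+1-s)$. For $\frac13\le\Re s\le4$ these
functions are regular and of rapid decay in $-10\le\Re v<\Re s$, and
$g^\pm(v,\hf)=g^\pm(v)$. Define
\[
W^\pm(r,s)=\ci{b}g^\pm(v,s)B^\pm(v,r)\dd v\qquad(|\Im r|<b<\Re s),
\]
put $W=W^++W^-$, and define $W_l(s)$ likewise from $g^+$ and $B_l$. Then
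\eqref{K2} and \eqref{hecke} yield
\begin{equation}\label{dual}
\begin{split}
N_4(s)={}&\sum_j\alpha_jH_j^4(s)\bigl(W^+(\kappa_j,s)+\epsilon_jW^-(\kappa_j,s)\bigr)\\
&+I_4(s;W(\cdot,s))+\sum_{l,j}\alpha_{j,l}H_{j,l}^4(s)W_l(s).
\end{split}
\end{equation}

To justify the rearrangement we bound the transforms. For $r\ge0$ and fixed
non-integral $\sigma<\hf$, Stirling's formula gives
\[
B^\pm(\sigma+it,r)\ll\bigl((1+r)(1+\bigl||t|-r\bigr|)\bigr)^{\sigma-1/2}.
\]
For $r\ge1$ the residues of $B^\pm$ at $v=-n\pm ir$, $n=0,1,\dots$, are
$O(r^{-1/2})$. Moving the line to $\Re v=-a$, where $0<a<10$ is not an integer,
we therefore get for $r\ge1$
\begin{equation}\label{Wb}
W^\pm(r,s)\ll r^{-1/2}\sum_{0\le n<a}\,\sum_{\eta=\pm1}|g^\pm(-n+i\eta r,s)|
+r^{-a-1/2}\int_{-\infty}^\infty
\frac{|g^\pm(-a+it,s)|\dd t}{(1+\bigl||t|-r\bigr|)^{a+1/2}} .
\end{equation}
As $l\ge6$, the function $B_l$ is regular for $\Re v\ge-4$ and
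$B_l(-4+it)\ll l^{-9}$. Thus
\begin{equation}\label{Wl}
W_l(s)\ll l^{-9}\int_{-\infty}^\infty|g^+(-4+it,s)|\dd t .
\end{equation}
With $a=15/2$ we see that $W^\pm(r,s)\ll_Tr^{-8}$ and $W_l(s)\ll_Tl^{-9}$,
uniformly in our rectangle. In view of \eqref{crude} this justifies \eqref{dual}.
It also shows that \eqref{dual} continues through the rectangle, with the extra
term from \eqref{cont} once $\Re s<1$, and that we may let $s\to\hf$ in the two
sums and in the integral $I_4$.

\smallskip
\emph{The main term.} It remains to examine the extra term. Let $s$ be near
$\hf$, with $\Re s>\hf$, and let $\xi$ be so close to $1-s$ that $\Re\xi<\hf$. In
$W(i\xi,s)$ we move the line from $\Re v=\hf$ to $\Re v=0$. The only pole passed
is $v=\xi$, where both $B^\pm(v,i\xi)$ have the residue
\[
\hf(2\pi)^{-2\xi}\cos(\pi\xi)\Gamma(2\xi)=\frac{\z(1-2\xi)}{4\z(2\xi)} .
\]
Write $w=\xi+1-s$, and let $W_0(\xi,s)$ be the integral on the new line. Since
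$\gamma_4^++\gamma_4^-=\chi^4$ and $\chi(w)\z(s-\xi)=\z(w)$, we obtain
\[
4J_4(\xi,s)W(i\xi,s)=f(w-s)F_4(w,s)+4J_4(\xi,s)W_0(\xi,s).
\]
The function $W_0$ is regular for $|\xi-\hf|\le\frac14$ and $s$ near $\hf$. In
this disc $B^\pm(it,i\xi)\ll(1+|t|)^{-1}$, so $W_0(\xi,\hf)\ll T$ by
\eqref{gbound}. The residue of $J_4W_0$ at $\xi=1-s$ is an integral over
$|\xi-\hf|=\frac14$. It is thus regular at $s=\hf$, with value $O(T)$.

The other part of the extra term is the residue of $f(w-s)F_4(w,s)$ at $w=2-2s$.
This is the function which already occurs in \eqref{split}, and its two residues
add up to
\[
\frac1{2\pi i}\oint_{|w-1|=1/4}f(w-s)F_4(w,s)\dd w .
\]
Here we may put $s=\hf$. Further, $W_l(\hf)\ll l^{-9}$ by \eqref{Wl},
\eqref{fbound} and the exponential decay of $\gamma_4^+$, so the holomorphic
forms contribute $O(1)$. Recalling \eqref{MS}, we arrive at
\begin{equation}\label{basic}
\int_0^\infty h\dd S_4=\Res_{w=1}f(w-\hf)F_4(w)
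+O\Bigl(T+\sum_\pm\int_0^\infty|W^\pm(r,\hf)|\dd S_4(r)\Bigr).
\end{equation}

\smallskip
\emph{The error term.} For $r\le1$ the line $b=\e$ gives
$W^\pm(r,\hf)\ll T^{1+2\e}$. For $r\ge1$ we use \eqref{Wb} twice.

First take $a=15/2$. Then \eqref{gbound}, with $A=40$, gives
$W^\pm(r,\hf)\ll TZ^{40}r^{-8}$. Choose $\theta=1/40$, $T_1=T$ and $T_2=3T$. Since
$S_4(r)\ll r^6$, the error term in \eqref{basic} is $O(T^2)$. The main term is
$O(T^2\log^6T)$ by \eqref{res}. As $h\ge0$ everywhere on the real line and
$h\gg1$ on $[T,3T]$, we conclude that
\begin{equation}\label{apriori}
S_4(K)\ll K^2\log^6K\qquad(K\ge2).
\end{equation}

Now let $\theta$, $T_1$, $T_2$ be arbitrary again, and take $a=\hf+\e$. By
\eqref{gbound} and \eqref{conv},
\[
W^\pm(r,\hf)\ll\bigl(Tr^{-3/2}+Z^{1+4\e}r^{-1}\bigr)\Bigl(1+\frac rZ\Bigr)^{-1-\e}.
\]
We insert this in \eqref{basic} and sum over dyadic ranges of $r$ by means of
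\eqref{apriori}. After renaming $\e$, the result is
\begin{equation}\label{four}
\int_0^\infty h\dd S_4=\Res_{w=1}f(w-\hf)F_4(w)+O\bigl(T^\e(TZ^{1/2}+Z^2)\bigr).
\end{equation}

\section{The weighted sum of $H_j^3(\hf)$}

Let $3<\Re s<4$ and insert \eqref{A3} in $N_3(s)$. The summand
$d(n)c^{-2s}(mn/c)^{w-1}e(\pm mn/c)$ is homogeneous of degree $-2s$ in the pair
$m,c$. Therefore the factor $\z(2s)$ exactly removes the condition $(m,c)=1$, and
\[
N_3(s)=\sum_\pm\ci{-1}f(w-s)\gamma_3^\pm(w)
\sum_{c,n\ge1}\frac{d_3(n)}{c^{2s}}\Bigl(\frac nc\Bigr)^{w-1}
e\Bigl(\pm\frac nc\Bigr)\dd w .
\]
We separate $n$ from $c$ by the absolutely convergent integral
\[
e(\pm x)=1+\ci{-3/4}\Gamma(z)(\mp2\pi ix)^{-z}\dd z\qquad(x>0),
\]
which is the limit of the Mellin integral for $e^{-y}-1$ as $\arg y\to\mp\pi/2$.
Since $\gamma_3^++\gamma_3^-=\chi^3$, the term $1$ contributes
$\ci{-1}f(w-s)F_3(w,s)\dd w$. Adding the residue in \eqref{split} moves this line
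back to $\Re w=2$. In the remaining part we put $v=1-w+z$. Thus
\begin{gather*}
M_3(s)=\ci{2}f(w-s)F_3(w,s)\dd w+\ci{5/4}\z^3(v)\z(2s-v)V(v,s)\dd v,\\
V(v,s)=\sum_\pm\ci{-3/4}f(1-v+z-s)\,\gamma_3^\pm(1-v+z)\,\Gamma(z)(\mp2\pi i)^{-z}\dd z .
\end{gather*}
The function $V$ is regular for $-\hf\le\Re v\le2$, $\frac13\le\Re s\le4$. Moving
the line to $\Re z=-15/2$ shows that $V\ll_T(1+|v|)^{-8}$ for bounded $s$,
because $f$ decays rapidly.

Move the $v$-line to $\Re v=\hf$, past the pole $v=1$, and let $s$ travel to
$\hf$. On the way the simple pole $v=2s-1$ crosses the new line, which adds the
term $\z^3(2s-1)V(2s-1,s)$. Writing $V(v)=V(v,\hf)$, we get
\begin{equation}\label{M3}
\begin{split}
M_3(\hf)={}&\ci{2}f(w-\hf)\z^4(w)\dd w+\ci{1/2}\z^3(v)\z(1-v)V(v)\dd v\\
&+\Res_{v=1}\z^3(v)\z(1-v)V(v)+\z^3(0)V(0).
\end{split}
\end{equation}

In the first integral we move the line to $\Re w=\hf$. The residue at $w=1$ is
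the main term, and the new integral is $O(T^{1+\e})$ by \eqref{fbound} and the
fourth moment bound in \eqref{zeta}. For the other three terms we use
\[
V(v)\ll\sum_\pm\int_{(-a)}|g^\pm(\hf-v+z)|\,|z|^{-a-1/2}\,|\mathrm dz|
\qquad(\tfrac14\le a\le\tfrac34,\ 0\le\Re v\le2).
\]
With $a=\hf$, \eqref{gbound} gives $V(0)\ll T$. On the circle $|v-1|=\frac14$ we
take $a=\frac32-\Re v$, so that $g^\pm$ is evaluated on $\sigma=-1$. This gives
$V(v)\ll T^{-1}Z^{9/4}\le Z^{3/2}$, which also bounds the residue at $v=1$.
Finally, with $a=\hf+\e$, \eqref{conv} gives
\[
V(\hf+iy)\ll Z^{1/2+4\e}\Bigl(1+\frac{|y|}Z\Bigr)^{-1-\e}.
\]
By the fourth moment bound again, the second integral in \eqref{M3} is
$O(Z^{3/2+5\e})$. Together with \eqref{MS}, this proves
\begin{equation}\label{three}
\int_0^\infty h\dd S_3=\Res_{w=1}f(w-\hf)F_3(w)+O\bigl(T^\e(T+Z^{3/2})\bigr).
\end{equation}

\section{Removal of the weight and proof of the theorems}

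Take $\theta=4/5$ if $k=3$ and $\theta=2/3$ if $k=4$. Since $GT=T^{2-\theta}$,
formulas \eqref{res}, \eqref{four} and \eqref{three} give in both cases
\begin{equation}\label{smooth}
\int_0^\infty h\dd S_k=\mathcal M_k(T_2)-\mathcal M_k(T_1)+O(T^{2-\theta+\e}).
\end{equation}
For large $K$ let $T=3K/4$, and apply this to the two intervals
\[
[T_1,T_2]=[K\mp G\log T,\ 2K\pm G\log T].
\]
Up to a negligible function, the first choice of $h$ majorizes the characteristic
function of $(K,2K]$ on $r\ge0$, and the second minorizes it. The measure
$\mathrm dS_k$ is non-negative and of polynomial growth, and
$\mathcal M_k'(K)\ll K\log^6K$. Hence
\[
S_k(2K)-S_k(K)=\mathcal M_k(2K)-\mathcal M_k(K)+O(K^{2-\theta+\e}),
\]
and dyadic summation proves \eqref{goal}.

By H\"older's inequality and \eqref{zeta},
\[
\int_0^K|\z(\hf+it)|^6\dd t\ll K^{5/4}\log^{29/4}K,\qquad
\int_0^K|\z(\hf+it)|^8\dd t\ll K^{3/2}\log^{21/2}K .
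\]
The factor $|\z(1+2ir)|^{-2}$ costs $\log^2K$. So the integral in $S_3(K)$ is
$O(K^{5/4}\log^{37/4}K)$, and the one in $S_4(K)$ is $O(K^{3/2}\log^{25/2}K)$.
Since $6/5<5/4$ and $4/3<3/2$, Theorems 1 and 2 follow from \eqref{goal}, with
the polynomials given by \eqref{main}. \qed

\smallskip
Better moment bounds for $\z$ can be inserted at this last step, here as in
\cite{I2}. For example, the sixth moment bound $O(K^{37/30+\e})$ in the recent
preprint of de Faveri--Pandey \cite{FP} gives the error term $O(K^{37/30+\e})$ in
Theorem 1, because $6/5<37/30$.

\end{document}
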